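\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Ideals of multipliers: a short proof]{Ideals of multipliers on the ball:\\ a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Clou\^atre and Davidson on closed ideals in the norm closure of the polynomial multipliers of the Drury-Arveson space. Such an ideal is determined by its weak-$*$ closure and its zeros on the sphere, and only a totally null set of zeros is lost in passing to the weak-$*$ closure. One Cauchy estimate and one weak-$*$ limit replace the structure theory of the dual space and the classical theory of measures on the sphere.
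\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

We reprove, by elementary means, the structure theorem for closed ideals of $\A_d$, the norm closure of the polynomials in the multiplier algebra $\M_d$ of the Drury-Arveson space. The terminology is explained in Section~\ref{S:prelim}.

The theorem has two classical ancestors. Carleson \cite{Carleson} and Rudin \cite{Rudin57} showed that a non-zero closed ideal of the disc algebra is specified by an inner function and a closed null subset of the circle. Hedenmalm \cite{Hed} found the analogue for the ball algebra, where the inner function gives way to the weak-$*$ closure of the ideal in $H^\infty$.

Let $\bB_d$ be the open unit ball of $\bC^d$ and $\bS_d$ the unit sphere. For $\J\subset\A_d$, write $Z(\J)$ for the set of its common zeros in $\ol{\bB_d}$ and $\widetilde\J$ for its weak-$*$ closure in $\M_d$. For $K\subset\bS_d$, put $\I(K)=\{\phi\in\A_d:\phi|_K=0\}$. The following is \cite[Theorems 4.1 and 4.3]{CD18}.

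\begin{theorem}[Clou\^atre, Davidson]\label{T:main}
For every closed ideal $\J$ of $\A_d$,
\[
\J=\I(K)\cap\widetilde\J,\quad\text{where } K=Z(\J)\cap\bS_d .
\]
In addition, the set $Z(\J)\setminus Z(\widetilde\J\cap\A_d)$ lies in $\bS_d$ and is $\A_d$-totally null.
\end{theorem}

The original proof is a deduction from three results of \cite{CD16}. These are a description of $\A_d^*$, obtained from the theory of free semigroup algebras, a theorem of F.\ and M.\ Riesz type, and the \emph{band theorem}, which says that the class of $\A_d$-Henkin measures is closed under absolute continuity. Davidson and Hartz \cite[Theorem 7.4]{DH} extended the first assertion to a large class of spaces. They do without free semigroup algebras, but still pass through the dual, the second dual and the band theorem. The proof of the band theorem (\cite[Theorem 5.4]{CD16}, in the form given in \cite[Lemma 3.3]{BHM}) uses four further results: Henkin's theorem for the ball algebra, the Glicksberg-K\"onig-Seever decomposition, Rainwater's lemma and Bishop's peak interpolation theorem.

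The first assertion can also be extracted from earlier work of Meyer \cite[Section 9]{Meyer}, who found completely isometric representations of $\A_d/\J$. That route rests on the Blecher-Ruan-Sinclair theorem and on the dilation theory of commuting row contractions.

The proof below assumes none of these results. Besides textbook functional analysis and measure theory, it needs only the Schwarz lemma and Cauchy's estimate in one variable.

Section~\ref{S:prelim} contains the definitions and two standard lemmas, with proofs. In Section~\ref{S:Henkin} we prove the band theorem directly, and this is where the saving lies. If $p$ is a polynomial vanishing to high order at the origin, then $\ol{z_j}\,p$ is close to a polynomial on the sphere. This kind of approximation also drives the classical proof of Henkin's theorem \cite[Section 9.3]{Rudin}, but it does not control multiplier norms. We make such control unnecessary by first passing to a weak-$*$ limit $u$ of the polynomials $p$, and then proving that $u^2=0$. We have not seen this step elsewhere. Section~\ref{S:ideals} derives Theorem~\ref{T:main}, and ends by noting that the same proof yields the theorems of Hedenmalm and of Davidson and Hartz.

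\section{Background and preliminaries}\label{S:prelim}

Fix an integer $d\ge1$. Polynomials are always holomorphic, and measures are complex Borel measures on $\bS_d$. The \emph{Drury-Arveson space} $H^2_d$ is the Hilbert space of functions on $\bB_d$ with reproducing kernel $k_w(z)=(1-\ip{z,w})^{-1}$. The monomials form an orthogonal basis, with $\|z^\alpha\|^2=\alpha!/|\alpha|!$.

We identify a multiplier $\phi\in\M_d$ with the operator $M_\phi f=\phi f$ on $H^2_d$, and write $\|\phi\|_{\M_d}=\|M_\phi\|$. In this way $\M_d$ becomes a weak-$*$ closed subalgebra of $B(H^2_d)$, and its weak-$*$ continuous functionals form a Banach space $\M_{d*}$. The multiplier norm dominates the supremum norm $\|\cdot\|_\infty$ over the ball, so members of $\A_d$ are continuous on $\ol{\bB_d}$. Each measure $\mu$ therefore defines a functional $\Phi_\mu(\phi)=\int\phi\,d\mu$ on $\A_d$.

A functional on $\A_d$ is \emph{$\A_d$-Henkin}, or simply \emph{Henkin}, if it is the restriction of an element of $\M_{d*}$. A measure $\mu$ is Henkin if $\Phi_\mu$ is. A Borel set $E\subset\bS_d$ is \emph{$\A_d$-totally null} if it is $|\mu|$-null for all Henkin measures $\mu$. Directly from the definition, a Henkin functional that annihilates $\J\subset\A_d$ also annihilates $\widetilde\J\cap\A_d$.

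The rotations $(U_tf)(z)=f(e^{it}z)$ form a strongly continuous unitary group on $H^2_d$, and $U_tM_\phi U_t^*$ is multiplication by $\phi(e^{it}z)$. Averaging against the Fej\'er kernels exhibits each $\phi\in\M_d$ as a weak-$*$ limit of polynomials of multiplier norm at most $\|\phi\|_{\M_d}$. Hence restriction from $\M_{d*}$ to $\A_d^*$ is isometric, and the Henkin functionals form a norm closed subspace of $\A_d^*$.

Let $\cP_n$ be the space of polynomials having no terms of degree less than $n$. Our first lemma is a variant of the usual sequential criterion \cite[Lemma 3.1]{BHM}.

\begin{lemma}\label{L:criterion}
A functional $\Psi\in\A_d^*$ is Henkin if and only if $\Psi(p_n)\to0$ whenever $p_n\in\cP_n$ and $\sup_n\|p_n\|_{\M_d}<\infty$.
\end{lemma}

\begin{proof}
For such a sequence and any polynomials $a,b$, we have $\ip{p_na,b}=0$ once $n>\deg b$. Being bounded, the sequence tends to $0$ weak-$*$, so the condition is necessary.

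Conversely, the condition implies that $\|\Psi|_{\cP_n}\|\to0$. Extend $\Psi|_{\cP_n}$ to $\Theta_n\in\A_d^*$ with the same norm. Since $\Psi-\Theta_n$ annihilates $\cP_n$, it is a finite linear combination of Taylor coefficients. That is, it has the form $\phi\mapsto\ip{M_\phi1,b_n}$ for a polynomial $b_n$. Thus $\Psi$ is a norm limit of Henkin functionals, and so is Henkin.
\end{proof}

The second lemma is all that we need to know about $\A_d^*$. It asserts neither uniqueness nor any relation between norms. The essential norm estimate in its proof is due to Arveson \cite{Arv}.

\begin{lemma}\label{L:split}
Every $\Psi\in\A_d^*$ can be written as $\Psi=\Lambda+\Phi_\mu$, where $\Lambda$ is a Henkin functional and $\mu$ is a measure.
\end{lemma}

\begin{proof}
Put $S_j=M_{z_j}$. For $\alpha\ne0$,
\[
S_j^*S_jz^\alpha=\frac{\alpha_j+1}{|\alpha|+1}\,z^\alpha
\quad\text{and}\quad
S_jS_j^*z^\alpha=\frac{\alpha_j}{|\alpha|}\,z^\alpha .
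\]
So $S_j^*S_j-S_jS_j^*$ and $I-\sum_jS_jS_j^*$ are compact. The images of $S_1,\dots,S_d$ in the Calkin algebra are thus commuting normal elements. By Fuglede's theorem they generate a commutative C*-algebra, and every character maps this $d$-tuple to a point of $\bS_d$. Consequently the essential norm satisfies
\begin{equation}\label{E:ess}
\|M_p\|_e\le\max_{\bS_d}|p|\quad\text{for every polynomial } p.
\end{equation}

Extend $\Psi$ to a bounded functional on $B(H^2_d)$. On the compact operators it agrees with $\Lambda(X)=\tr(XT)$ for some trace class operator $T$. The difference $\Psi-\Lambda$ is then bounded with respect to the essential norm. By \eqref{E:ess} and the Hahn-Banach and Riesz theorems, it agrees with some $\Phi_\mu$ on the polynomials, and hence on $\A_d$.
\end{proof}

\section{Henkin measures for $\A_d$}\label{S:Henkin}

This section proves the band theorem. We begin with an approximation lemma that involves only the supremum norm. It is an instance of the known compactness of Hankel type operators on the ball algebra (see \cite{CG,Saccone}). We obtain it from the integrals with which Leibenzon solved Gleason's problem \cite[Section 6.6]{Rudin}.

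\begin{lemma}\label{L:approx}
Let $p_n\in\cP_n$ with $\sup_n\|p_n\|_\infty<\infty$, and let $\alpha,\beta$ be multi-indices. Then there are polynomials $q_n$ such that $q_n-z^\alpha\ol z^\beta p_n\to0$ uniformly on $\bS_d$.
\end{lemma}

\begin{proof}
For $1\le j\le d$ and $p\in\cP_n$ with $n\geq1$, define $L_jp\in\cP_{n-1}$ by
\[
(L_jp)(z)=\int_0^1(\partial_jp)(tz)\,dt .
\]
Fix $\zeta\in\bS_d$, and let $v=e_j-\ol{\zeta_j}\,\zeta$ be the component of the $j$th standard basis vector orthogonal to $\zeta$. Since $p(0)=0$, we have $p(\zeta)=\int_0^1\sum_i\zeta_i(\partial_ip)(t\zeta)\,dt$, and therefore
\[
(L_jp)(\zeta)-\ol{\zeta_j}\,p(\zeta)
=\int_0^1\frac{d}{d\lambda}\Big|_{\lambda=0}p(t\zeta+\lambda v)\,dt .
\]
If $0<t<1$ and $|\lambda|^2\le t(1-t)$, then $|t\zeta+\lambda v|^2\le t^2+|\lambda|^2\le t$. The Schwarz lemma gives $|p(z)|\le|z|^n\|p\|_\infty$ on the ball, so $|p(t\zeta+\lambda v)|\le t^{n/2}\|p\|_\infty$ for these $\lambda$. Cauchy's estimate now yields
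\begin{equation}\label{E:Cauchy}
\big|(L_jp)(\zeta)-\ol{\zeta_j}\,p(\zeta)\big|
\le\|p\|_\infty\int_0^1\frac{t^{n/2}}{\sqrt{t(1-t)}}\,dt .
\end{equation}
The last integral tends to $0$ as $n\to\infty$, by dominated convergence.

By induction on $|\beta|$, we find $r_n\in\cP_{n-|\beta|}$, for $n\ge|\beta|$, such that $r_n-\ol z^\beta p_n\to0$ uniformly on $\bS_d$. For $\beta=0$, take $r_n=p_n$. If the $r_n$ serve for $\beta$, then they are uniformly bounded, so $L_jr_n-\ol{z_j}\,r_n\to0$ uniformly on $\bS_d$ by \eqref{E:Cauchy}. Hence the $L_jr_n$ serve for $\beta+e_j$. Finally, put $q_n=z^\alpha r_n$.
\end{proof}

We come to the band theorem. Its statement is due to Henkin for the ball algebra \cite[Theorem 9.3.1]{Rudin}, and to Clou\^atre and Davidson for $\A_d$ \cite[Theorem 5.4]{CD16}.

\begin{theorem}\label{T:band}
If $\mu$ is a Henkin measure and $\nu\ll|\mu|$, then $\nu$ is Henkin.
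\end{theorem}

\begin{proof}
Let $p_n\in\cP_n$ with $\|p_n\|_{\M_d}\le1$. By Lemma~\ref{L:criterion} and the Radon-Nikodym theorem, it suffices to show that $p_n\to0$ weak-$*$ in $L^\infty(|\mu|)$. The unit ball of that space is weak-$*$ compact and metrizable, so we need only show that every subsequential limit $u$ is zero. As the spaces $\cP_n$ decrease, we may relabel and assume that $p_n\to u$ weak-$*$.

For a fixed polynomial $q$, the sequence $qp_n\in\cP_n$ is bounded in $\M_d$. Since $\mu$ is Henkin,
\[
\int qu\,d\mu=\lim_{n\to\infty}\int qp_n\,d\mu=0 .
\]
Thus $u\mu$ annihilates every polynomial, whatever its multiplier norm. Given $\alpha$ and $\beta$, choose $q_n$ as in Lemma~\ref{L:approx}. Then
\[
\int z^\alpha\ol z^\beta u^2\,d\mu
=\lim_{n\to\infty}\int z^\alpha\ol z^\beta p_n\,u\,d\mu
=\lim_{n\to\infty}\int q_nu\,d\mu=0 .
\]
By the Stone-Weierstrass theorem $u^2\mu=0$, so $u=0$ in $L^\infty(|\mu|)$.
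\end{proof}

\section{Structure of the ideals of $\A_d$}\label{S:ideals}

We now prove the two assertions of Theorem~\ref{T:main}. Throughout, $\J$ is a closed ideal of $\A_d$ and $K=Z(\J)\cap\bS_d$. For the first assertion, we multiply an annihilating functional by elements of the ideal. This device comes from Hedenmalm \cite{Hed}, and is also used in \cite[Theorem 3.2]{CD18}.

\begin{theorem}\label{T:ideals}
We have $\J=\I(K)\cap\widetilde\J$.
\end{theorem}

\begin{proof}
Clearly $\J\subset\I(K)\cap\widetilde\J$. Let $f\in\I(K)\cap\widetilde\J$, and let $\Psi\in\A_d^*$ annihilate $\J$. By the Hahn-Banach theorem, it is enough to show that $\Psi(f)=0$.

Write $\Psi=\Lambda+\Phi_\mu$ as in Lemma~\ref{L:split}. For $g\in\J$,
\[
\int\phi g\,d\mu=-\Lambda(\phi g)\quad\text{for all }\phi\in\A_d .
\]
Multiplication by $g$ is weak-$*$ continuous on $\M_d$, so $g\mu$ is Henkin. By Theorem~\ref{T:band}, so is $|g|\,|\mu|$. Since $\A_d$ is separable, the unit ball of $\J$ has a dense sequence $\{g_m\}_m$. The norm convergent sum
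\[
\sum_{m=1}^\infty2^{-m}|g_m|\,|\mu|
\]
is Henkin, and its density with respect to $|\mu|$ is strictly positive on $\bS_d\setminus K$. By Theorem~\ref{T:band} again, the restriction $\nu$ of $\mu$ to $\bS_d\setminus K$ is Henkin.

The Henkin functional $\Lambda+\Phi_\nu$ agrees with $\Psi$ on $\I(K)$. In particular it annihilates $\J$, and hence $\widetilde\J\cap\A_d$. Therefore $\Psi(f)=(\Lambda+\Phi_\nu)(f)=0$.
\end{proof}

With Theorem~\ref{T:band} available, the second assertion follows essentially as in \cite[Theorem 4.3]{CD18}.

\begin{theorem}\label{T:null}
The set $E=Z(\J)\setminus Z(\widetilde\J\cap\A_d)$ lies in $\bS_d$ and is $\A_d$-totally null.
\end{theorem}

\begin{proof}
The set $E$ is Borel, being a difference of closed sets. For $w\in\bB_d$, the functional $\phi\mapsto\phi(w)=\ip{M_\phi1,k_w}$ is Henkin. If it annihilates $\J$, then it annihilates $\widetilde\J\cap\A_d$. Thus $E\subset K$.

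Let $\mu$ be a Henkin measure and let $f\in\widetilde\J\cap\A_d$. The measure $\chi_K\ol f\,|\mu|$ is Henkin by Theorem~\ref{T:band}, and it annihilates $\J$. So it annihilates $f$, which means that
\[
\int_K|f|^2\,d|\mu|=0 .
\]
As $f$ runs through a countable dense subset of $\widetilde\J\cap\A_d$, the $|\mu|$-null sets $\{\zeta\in K:f(\zeta)\ne0\}$ cover $E$. Hence $|\mu|(E)=0$.
\end{proof}

This completes the proof of Theorem~\ref{T:main}. We finish with a comment on its scope. Suppose that $\cH$ is a reproducing kernel Hilbert space on $\bB_d$ in which the monomials are multipliers and form an orthogonal basis, and for which \eqref{E:ess} holds. These are the only properties of $H^2_d$ that were used, so both assertions remain true for the closure of the polynomials in the multiplier algebra of $\cH$.

This covers the spaces considered in \cite{DH}, whose kernels are $\sum_na_n\ip{z,w}^n$ with $a_0=1$, $a_n>0$ and $a_n/a_{n+1}\to1$. Indeed, by \cite[Theorem 4.6]{GHX}, the C*-algebra generated by the polynomial multipliers of such a space is $C(\bS_d)$ modulo the compact operators, with $M_p$ corresponding to $p|_{\bS_d}$, and this gives \eqref{E:ess}. The case of the Hardy space of the ball is Hedenmalm's theorem.

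\end{document}
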